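# A short proof of the classification of weakly distance-regular digraphs of valency three with two types of arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Lv and Wang classified the weakly distance-regular digraphs of valency 3 and girth more than 2 that have two types of arcs. We give a short proof that uses no earlier classification. A trace identity and a 2-colouring show that such a digraph is a Cayley digraph of an abelian group. The rest is arithmetic with its three generators.

## 1. Introduction

Let $\Gamma$ be a finite, loopless, strongly connected digraph with distance function $\partial$. The *two-way distance* of a pair $(x,y)$ is $(\partial(x,y),\partial(y,x))$. For an arc, it is called the *type* of the arc. A *relation* is the nonempty set of all pairs with a given two-way distance, and we identify it with its 0/1 matrix. The digraph is *weakly distance-regular* if every product of relations is a linear combination of relations.

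For $q,s\ge3$ and $\max\{1,q-s+2\}\le k\le q$, the digraph $\Gamma_{q,s,k}$ of [4] has vertex set $\mathbb Z_q\times\{0,\dots,s-1\}$. The out-neighbours of $(i,j)$ are $(i+1,j)$, $(i,j+1)$ and $(i+1,j-1)$, where $(i,s)$ means $(i-k+1,0)$ and $(i+1,-1)$ means $(i+k,s-1)$. The map $(i,j)\mapsto it+ja$ identifies it with an abelian Cayley digraph:

$$\Gamma_{q,s,k}\cong \operatorname{Cay}\big(\langle t,a\mid qt=0,\ sa+(k-1)t=0\rangle,\ \{t,\,a,\,t-a\}\big).\tag{1}$$

**Theorem** (Yang, Lv and Wang [4]). *Let $\Gamma$ be a weakly distance-regular digraph of valency 3 and girth more than 2, with two types of arcs. Then $\Gamma$ is isomorphic to one of the following:*

*(i) $\operatorname{Cay}(\mathbb Z_4\times\mathbb Z_g,\{(0,1),(2,1),(1,0)\})$, where $g=3$ or $g\ge5$;*

*(ii) $\Gamma_{q,2mq,1}$, $\Gamma_{q,mq+2,q}$ or $\Gamma_{q,\,2mq-2q+2r,\,q+1-r}$, where $q\ge3$, $m\ge1$ and $2\le r\le q-1$.*

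Commutativity is not assumed.

**Previous work.** Wang and Suzuki [1] introduced weakly distance-regular digraphs and classified the commutative ones of valency 2. Suzuki [2] removed the commutativity assumption and proposed the valency 3 problem. Wang [3] settled the commutative case of girth 2. The later papers [5] and [6] treat, respectively, commutative digraphs of valency 3 with one type of arcs, and commutative quasi-thin digraphs of larger valency. Both refer to [4] for the theorem above, and I know of no other proof of it.

The proof in [4] develops a series of lemmas on circuits and analyses two quotient digraphs. It twice imports the proof of [1, Proposition 4.3] from the valency 2 classification. It excludes the unwanted digraphs $\Gamma_{q,s,k}$ by four separate families of counterexamples.

**What is new.** The contribution is the proof, which is simpler in three ways.

1. The abelian group is constructed at the start, by a colouring argument (Proposition 2). After that, walks are just sums.
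2. Family (i) is read off from a single shortest closed walk containing both types of arcs. Neither the valency 2 classification nor an analysis of quotient digraphs is needed.
3. The parameters of family (ii) come from one divisibility condition and one pair of vertices.

No outside result on digraphs or association schemes is used.

Several ingredients come from [4], which I cite by its arXiv numbering, and all are proved here. Lemma 1 is [4, Lemma 3.2]. Its first half is proved as there, and a trace identity replaces the case analysis in its second half. The exchanges in Steps 1 and 2 of Section 5 adapt ideas from [4, Lemmas 4.3 and 4.1]. Formula (3) and the automorphisms in the appendix appear in other notation in [4, Section 2].

## 2. The digraph is an abelian Cayley digraph

Let $\Gamma$ satisfy the hypotheses of the theorem. The transpose of a relation $R$ is a relation. Since $RR^\top$ and $R^\top R$ have constant diagonals, all rows and columns of $R$ have the same sum, the *valency* of $R$. A relation of valency 1 is called *thin*. It is the graph of a permutation.

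We use the following standard fact.

**(F)** *If $P$ is thin and $R$ is a relation, then $PR$ and $RP$ are relations.*

Indeed, $PR$ is a 0/1 matrix, hence a sum of distinct relations. If $R'$ is one of them, then $P^\top R'$ is a nonzero sum of relations contained in $R$. So $P^\top R'=R$, that is, $R'=PR$. The proof for $RP$ is the same.

The adjacency matrix of $\Gamma$ is $A=T+B$, where $T$ is a thin relation and $B$ is a relation of valency 2. Let their types be $(1,q-1)$ and $(1,g-1)$. Then $q,g\ge3$ and $q\ne g$. Let $t$ be the permutation given by $T$, and write $x\to y$ if $(x,y)\in B$. Let $\ell$ be the least length of a closed walk containing both types of arcs.

**Lemma 1.**

*(a) $TB=BT$, and this relation has two-way distance $(2,\ell-2)$.*

*(b) $B^\top B=BB^\top=2I+cS$, where $c\in\{1,2\}$ and $S$ is a symmetric relation of valency $2/c$.*

*Proof.* (a) By (F), $TB$ and $BT$ are relations of valency 2, so they differ from $I$ and $T$. If either were $B$, then $t$ would preserve a set of two vertices, contrary to the girth assumption. So both consist of pairs at distance 2.

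A closed walk containing both types of arcs has, cyclically, a $T$-arc followed by a $B$-arc, and also a $B$-arc followed by a $T$-arc. Hence both relations have return distance $\ell-2$, and so they are equal.

(b) Take $x\to y$ and $x\to y'$ with $y\ne y'$, and let $S$ be the relation containing $(y,y')$. The matrix $BS^\top$ is positive at $(x,y)$, hence at every $B$-arc. This says that the two $B$-out-neighbours of any vertex, taken in either order, form a pair in $S$. So $S$ is symmetric and $B^\top B=2I+cS$ for some positive integer $c$. Row sums show that $S$ has valency $2/c$. Likewise $BB^\top=2I+c'S'$, with $S'$ a symmetric relation.

By (a), $B$ commutes with $A$. Thus $\operatorname{tr}(A^nB^\top B)=\operatorname{tr}(A^nBB^\top)$, and so
$$c\operatorname{tr}(A^nS)=c'\operatorname{tr}(A^nS')\qquad(n\ge0).$$
If $p$ is the least $n$ for which this number is nonzero, then $S$ and $S'$ both have two-way distance $(p,p)$. Hence $S=S'$ and $c=c'$. ∎

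**Proposition 2.** *We may identify $\Gamma$ with $\operatorname{Cay}(G,\{t,a,b\})$, where $G$ is abelian and the $T$-arcs are the pairs $(x,x+t)$, so that one of the following holds:*

*(I) $t=a+b$;*

*(II) $t\notin\{2a,a+b,2b\}$, and either $(0,a+b)$ lies in a thin relation or $2a=2b$.*

*Proof.* We first choose a thin relation whose permutation $h$ commutes with $t$ and preserves $B$.

*Case A: $T$ occurs in $B^2$, or $c=1$.* If $T$ occurs in $B^2$, put $U=T$. Otherwise $c=1$, so the two $B$-out-neighbours of any vertex have exactly one common $B$-out-neighbour. Thus each row of $B^2$ has exactly one entry 2, and the positions of these entries form a thin relation $U$.

Let $h$ be the permutation given by $U$. It commutes with $t$, because $t$ preserves $B$. The relation $B^\top U$ meets $B$, so it equals $B$. In other words,
$$x\to y\quad\text{implies}\quad y\to h(x).\tag{2}$$
Applying (2) twice shows that $h$ preserves $B$.

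*Case B: otherwise.* Now $c=2$, so $S$ is thin. By Lemma 1 it commutes with $T$ and $B$. Let $h$ be its permutation. This is an involution that swaps the two $B$-out-neighbours of each vertex.

In both cases, $H=\langle t,h\rangle$ is an abelian group preserving $B$. By (F), each of its elements is given by a thin relation. So no nonidentity element of $H$ fixes a vertex, and no element of $H$ sends the tail of a $B$-arc to its head.

Consider the $H$-orbits of $B$-arcs. Exchanging the two $B$-arcs with the same tail induces a fixed-point-free involution on these orbits. In Case A, so does the map $(x,y)\mapsto(y,h(x))$, whose square is $h$. A union of at most two perfect matchings is bipartite. We can therefore colour the orbits red and blue so that each of these involutions reverses the colours.

Let $a(x)$ and $b(x)$ be the heads of the red and the blue arc leaving $x$. The maps $a$ and $b$ commute with $H$. They also commute with each other: in Case A the colouring gives $ab=ba=h$, and in Case B we have $b=ha$.

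The image of $a$ is closed under $t$, $a$ and $b$, so by strong connectivity $a$ is a permutation. The same holds for $b$. Hence $G=\langle t,a,b\rangle$ is a transitive abelian permutation group, and so it is regular. Writing $G$ additively gives the required Cayley digraph. If $T$ occurs in $B^2$ we obtain (I), and otherwise we obtain (II). ∎

## 3. Walks as sums

A *sum* is a finite multiset of terms from $\{t,a,b\}$, and its *length* is the number of terms. Closed walks correspond to *zero-sums*, that is, nonempty sums with value 0. A sum is *mixed* if it contains $t$ and at least one of $a,b$. The least length of a zero-sum is

- $q$ among those containing $t$;
- $g$ among those containing $a$, and also among those containing $b$;
- $\ell$ among the mixed ones.

Put $d(v)=\partial(0,v)$ and $D(v)=(d(v),d(-v))$. Write $v\sim w$ if $D(v)=D(w)$. This equivalence relation has three properties.

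**(R1)** Translation by $t$ permutes the classes. In particular, $\{it\}$ and $\{it+a,it+b\}$ are classes for every $i$, and $a,b\notin\langle t\rangle$.

**(R2)** If $v\sim w$, then each class contains equally many elements of $\{v+a,v+b\}$ and of $\{w+a,w+b\}$.

**(R3)** If $v\sim w$, and $v$ is a sum of $i$ terms $t$ and $j$ terms from $\{a,b\}$, then so is $w$.

Here (R1) follows from (F). For (R2), compare the $(0,v)$ and $(0,w)$ entries of $RB^\top$ for each relation $R$. For (R3), compare those of $T^iB^j$.

## 4. Case (I) gives family (ii)

Assume that $t=a+b$.

**Step 1: $q<g$, and $t$ has order $q$.** Take a zero-sum of length $g$ containing $a$, and one containing $b$. If either contains $t$, or contains $a+b$ (which we may replace by $t$), then $q\le g$. Otherwise $ga=gb=0$, so $gt=0$ and again $q\le g$. Since $q\neq g$, we have $q<g$. A zero-sum of length $q$ therefore contains only $t$, so $t$ has order $q$.

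**Step 2: $ja\sim jb$ for all $j\ge0$.** This holds for $j=0,1$. Suppose it holds for $j-1$ and $j$. By (R1),
$$ja+b=t+(j-1)a\ \sim\ t+(j-1)b=jb+a.$$
Now (R2), applied to $ja\sim jb$, gives $(j+1)a\sim(j+1)b$.

**Step 3: the parameters.** Let $s$ be the order of $a$ modulo $\langle t\rangle$, and write $sa+et=0$ with $0\le e<q$. Then $s+e\ge g>q$. So $s\ge2$, and $s=2$ would force $2a=t=a+b$. Thus $s\ge3$, and (1) gives
$$\Gamma\cong\Gamma_{q,s,e+1}.$$

By (R1), the element $sa=-et$ is alone in its class, so Step 2 gives $sb=sa$. Hence $st=sa+sb=-2et$. It follows that
$$s+2e=Nq\quad\text{for an integer }N\ge2.$$

- If $e=q-1$, then $s=(N-2)q+2$, and $\Gamma\cong\Gamma_{q,mq+2,q}$ with $m=N-2\ge1$.
- If $N=2m$ and $e=0$, then $\Gamma\cong\Gamma_{q,2mq,1}$.
- If $N=2m$ and $1\le e\le q-2$, then $\Gamma\cong\Gamma_{q,\,2mq-2q+2r,\,q+1-r}$ with $r=q-e$.

**Step 4: the remaining case is impossible.** Suppose that $N$ is odd and $e\le q-2$. Then $s\ge3q-2e>q$.

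Let $[x]$ be the least nonnegative residue of $x$ modulo $q$. A shortest sum with a given value does not contain both $a$ and $b$. It has fewer than $q$ terms $t$. It also has fewer than $s$ other terms, because $sa=sb=[-e]t$ and $s>q$. For $0\le j<s$ we have
$$it+ja=(i+j+e)t+(s-j)b,$$
$$-(it+ja)=(-i-j)t+jb=(e-i)t+(s-j)a.$$
Modulo $\langle t\rangle$, the element $a\equiv-b$ has order $s$. So these expressions, with the coefficients of $t$ reduced modulo $q$, are the only candidates for shortest sums. For $v=it+ja$ this gives
$$\begin{aligned}
d(v)&=\min\{\,j+[i],\ \ s-j+[i+j+e]\,\},\\
d(-v)&=\min\{\,j+[-i-j],\ \ s-j+[e-i]\,\}.
\end{aligned}\tag{3}$$

Put $n=(s-q)/2=(N-1)q/2-e$. This is a positive integer with $n+e\equiv0\pmod q$. Let
$$v=(e+1)t+na,\qquad w=et+(n+1)a.$$
Since $e+1<q$, formula (3) gives
$$\begin{aligned}
D(v)&=\big(\min\{n+e+1,\ n+q+e+1\},\ \min\{n+q-1,\ n+2q-1\}\big),\\
D(w)&=\big(\min\{n+e+1,\ n+q+e\},\ \min\{n+q,\ n+q-1\}\big).
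\end{aligned}$$
Both equal $(n+e+1,\,n+q-1)$, so $v\sim w$. By (R3), $(n+1)a\equiv ja$ modulo $\langle t\rangle$ for some $j$ with $|j|\le n$. This is impossible, because $s=2n+q>2n+1$. ∎

## 5. Case (II) gives family (i)

Assume (II). We use the following observation about any property of sums that is preserved when terms are added.

**(∗)** *Suppose a zero-sum of length $L$ is shortest among the zero-sums with the property. If a subsum of length $n$ and value $v$ has the property, then $d(-v)=L-n$.*

Indeed, the remaining terms sum to $-v$, and a shorter sum for $-v$ would give a shorter zero-sum with the property.

Among the mixed zero-sums of length $\ell$, choose
$$Z:\quad it+\alpha a+\beta b=0$$
with $i$ as large as possible. Put $j=\alpha+\beta$. Since $a,b\notin\langle t\rangle$, we have $j\ge2$. Choose two terms $x,y\in\{a,b\}$ of $Z$, and put $w=x+y$. Then $w\ne0$ by the girth assumption, and $w\ne t$ by (II).

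**Step 1: $\ell>g$.** Otherwise $\ell=g$, and $Z$ is a shortest zero-sum containing $a$ or $b$. By (∗), $d(-w)=g-2$, so $w\notin\{a,b\}$. Thus $D(w)=(2,\ell-2)$. By Lemma 1(a) and (R1), $w\in\{t+a,t+b\}$. Substituting this in $Z$ increases $i$, a contradiction.

**Step 2: $i\le2$.** Suppose $i\ge3$. The subsum $2t+x$ of $Z$ and its complement are both mixed, so (∗) gives $D(2t+x)=(3,\ell-3)$. It also gives $d(-t-w)=\ell-3$.

We claim that $d(t+w)=3$. A shorter sum for $t+w$ containing $a$ or $b$ could be substituted in $Z$ to give a shorter mixed zero-sum. A shorter sum containing neither would give $w\in\{-t,0,t\}$. But $w\neq0,t$, and $w\ne-t$ because $\ell>3$.

Thus $t+w\sim2t+x$, and (R1) gives $t+w\in\{2t+a,2t+b\}$. Substituting this in $Z$ again increases $i$, a contradiction.

Steps 1 and 2 and the girth assumption now give
$$j\ge g-1\qquad\text{and}\qquad it\ne0.\tag{4}$$

**Step 3: $2a=2b$.** Suppose not. By (II), $a+b$ is alone in its class.

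First, no zero-sum of length at most $g$ contains both $a$ and $b$. Such a zero-sum would have length exactly $g\ge3$, and by Step 1 it would not contain $t$. So it would contain $a+b$ and, say, $2a$. Applying (∗) to these subsums and their complements, with the property of containing $a$ or $b$, would give $D(2a)=(2,g-2)=D(a+b)$. This would force $a=b$.

It follows that $a$ and $b$ have order $g$. Also $\langle a\rangle\cap\langle b\rangle=0$: if $ka=k'b$ with, say, $0<k'\le k<g$, then $(g-k)a+k'b$ is a zero-sum of the kind just excluded. Hence a zero-sum containing $a$ and $b$ but not $t$ has length at least $2g$.

Next, $\alpha,\beta<g$. Otherwise we could delete $ga$ or $gb$ from $Z$, and the result would still be mixed because $it\ne0$. So $\ell\le2+2(g-1)=2g$. Moreover $\beta>0$, since otherwise (4) gives $\alpha=g-1$ and $it=a$. Likewise $\alpha>0$.

Thus $Z$ is a shortest zero-sum containing both $a$ and $b$. By (∗), $d(-a-b)=\ell-2$. Since $a+b\notin\{0,t,a,b\}$, we get $D(a+b)=(2,\ell-2)$. Then $a+b\in\{t+a,t+b\}$, which is absurd.

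**Step 4: identifying the digraph.** By Step 3, $K=\{0,b-a\}$ is a subgroup of order 2. A zero-sum of length $g$ containing $a$ does not contain $t$, so $ga\in K$. Similarly, $Z$ gives $it+ja\in K$. Conversely, any sum $i't+ka\in K$ with $k\ge1$ becomes a zero-sum after changing at most one $a$ to $b$.

If $j>g$, then $it+(j-g)a\in K$ yields a mixed zero-sum shorter than $Z$. If $j=g-1$, then $it\in a+K=\{a,b\}$, contrary to (R1). So (4) gives $j=g$ and $it=b-a$. Since $2t\ne0$, we must have $i=2$. Therefore
$$b=a+2t,\qquad t\text{ has order }4,\qquad ga\in K=\{0,2t\}.$$

Suppose $ka\in\langle t\rangle$ with $0<k<g$. Then $ka$ or $t+ka$ lies in $K$. The first possibility contradicts the definition of $g$, and the second contradicts $\ell>g$.

Hence $(p,k)\mapsto pt+ka$ is a bijection from $\mathbb Z_4\times\{0,\dots,g-1\}$ to $G$. The out-neighbours of $(p,k)$ are
$$(p+1,k),\qquad(p,k+1),\qquad(p+2,k+1),$$
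where $k+1$ may be read modulo $g$ because $ga\in\{0,2t\}$. This is the digraph in (i). Finally, $\ell=g+2>4$, so $q=4$ and hence $g\ne4$.

This completes the proof of the theorem. ∎

## Appendix: all the listed digraphs occur

The converse, also due to [4], is not part of the theorem and was not used above. We include it for completeness. The listed digraphs are Cayley digraphs. To prove them weakly distance-regular, it suffices to show that $D(v)$ determines $v$ up to an automorphism fixing 0.

**Family (i).** For $0<p<4$ we have $D(p,0)=(p,4-p)$. For $0<k<g$ we have $D(p,k)=(k+\varepsilon,g-k+\varepsilon)$, where $\varepsilon\in\{0,1\}$ is the parity of $p$. The coordinate sums $4$, $g$ and $g+2$ are distinct. So the only coincidences are $D(p,k)=D(p+2,k)$ with $k\ne0$. The required automorphism adds $(2,0)$ to the vertices with second coordinate $k$ and fixes all others. The arc types are $(1,3)$ and $(1,g-1)$.

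**Family (ii).** Use (1), with $b=t-a$ and $e=k-1$. Since $q$ divides $s+2e$, there is a group automorphism that fixes $t$ and swaps $a$ and $b$. Up to this automorphism, $v$ has a shortest sum $it+ja$ with $0\le i<q$. We claim that
$$D(v)=(i+j,\ j+[-i-j]).$$
This pair determines $j$ and then $i$, as required. It also shows that the arc types are $(1,q-1)$ and $(1,q)$.

Suppose first that $2q$ divides $s+2e$. Then $s=2n$ and $na=nb$. Since $(n+1)a=t+(n-1)b$, and symmetrically for $b$, every shortest sum has the form $i't+j'a$ or $i't+j'b$ with $i'<q$ and $j'\le n$. The value of such a sum determines $j'$, by reduction modulo $\langle t\rangle$, and then determines $i'$. So all sums of this form are shortest, including $-v=[-i-j]t+jb$.

Otherwise $e=q-1$ and $s>q$, so the derivation of (3) applies. Since $[-1-x]=q-1-[x]$, the two entries in each minimum of (3) differ by the same amount, namely $s-2j+[i+j-1]-[i]$. The first entry attains the minimum for $d(v)$, so it also does for $d(-v)$. ∎
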